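\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\bl}{\operatorname{bl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\corank}{\operatorname{corank}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{mainprop}[mainthm]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Log resolution of hyperelliptic theta divisors]
{A short proof of the log resolution theorem for hyperelliptic theta divisors}
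\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Schnell and Yang that blowing up the Brill-Noether loci of a hyperelliptic Jacobian, in order of increasing dimension, produces a log resolution of the theta divisor. Polynomial interpolation shows that these loci are locally cones, and scaling on the cones reduces the theorem to an induction on $h^0$. No resolution of secant or determinantal varieties is used.
\end{abstract}
\maketitle

\section*{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq 1$ with a map $h\colon C\to\bP^1$ of degree two. Put $J=\Pic^{g-1}(C)$, and let $W^r\subseteq J$ be the locus of line bundles $L$ with $h^0(L)\geq r+1$. By Clifford's theorem, the nonempty loci are
\[
\Theta=W^0\supseteq W^1\supseteq\dots\supseteq W^n,
\qquad n=\Bigl\lfloor\frac{g-1}{2}\Bigr\rfloor .
\]
We give them their reduced structure; the determinantal scheme structure leads to the same blowups (Remark \ref{rem:scheme}).

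Set $\bl_0(J)=J$, and for $0\leq i<n$ let $\bl_{i+1}(J)$ be the blowup of $\bl_i(J)$ along the strict transform of $W^{n-i}$. Write $\pi_n\colon\bl_n(J)\to J$ for the composition. In $\bl_n(J)$ we have the strict transform $\tilde\Theta$ of the theta divisor, and the strict transform $Z_i$ of the exceptional divisor of $\bl_{i+1}(J)\to\bl_i(J)$. Our aim is an elementary proof of the following result of Schnell and Yang \cite[Theorem A]{SY}.

\begin{mainthm}\label{thm:A}
For $0\leq i\leq n$, the strict transform of $W^{n-i}$ in $\bl_i(J)$ is smooth, so all the centers are smooth. The morphism $\pi_n$ is a log resolution of $(J,\Theta)$. More precisely,
\[
\pi_n^{\ast}\Theta=\tilde\Theta+\sum_{i=0}^{n-1}(n+1-i)Z_i,
\]
and $\tilde\Theta+Z_0+\dots+Z_{n-1}$ has simple normal crossings.
\end{mainthm}

The two companion results of \cite{SY} follow in a few more lines.

\begin{maincor}\label{cor:B}
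Let $1\leq r\leq n$ and $L\in W^r\setminus W^{r+1}$. Remove from the fiber of $Z_{n-r}$ over $L$ its intersections with $\tilde\Theta$ and with the other $Z_i$. What remains is isomorphic to the complement in $\bP^{2r}$ of a hypersurface of degree $r+1$, namely the variety of secant $(r-1)$-planes of a rational normal curve.
\end{maincor}

\begin{mainprop}\label{prop:C}
The level sets of $h^0$ form a Whitney stratification of $J$.
\end{mainprop}

We know of two earlier proofs of Theorem \ref{thm:A}.
\begin{enumerate}
\item Schnell and Yang resolve each $W^r$ by a symmetric product of $C$, and follow these resolutions through the blowups by several nested inductions. On the exceptional divisors they apply Bertram's resolution of secant varieties \cite{Bertram}. The argument is written out for odd $g$ and sketched for even $g$.
\item Budur and Doan \cite[Theorem 1.1]{BD} show that hyperelliptic Brill-Noether schemes, in any degree, are \'etale locally defined by minors of a generic Hankel matrix. They push a Poincar\'e bundle down to $\bP^1$, write it as an extension by means of cohomology and base change, and compute the derivative of the extension class with the Petri map. This reduces Theorem \ref{thm:A} to a resolution theorem for Hankel matrices. The latter comes from Bertram's work, or from a change of coordinates that lowers the size of a Hankel matrix; see Brogan \cite[Lemma 3.1]{Brogan}, Lin \cite[\S2]{Lin} and Doan \cite{Doan}.
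\end{enumerate}
Our proof is closest to the second one. It replaces the first half of that proof by one lemma on polynomial interpolation, and it does not need the second half.

\subsection*{Ideas of the proof}

Suppose that $h^0(L)=s$. An explicit formula shows that, up to smooth morphisms, the function $h^0$ near $L$ is the corank function near the origin in a vector space $V$ of $s\times s$ matrices. Every nonzero point of $V$ can be scaled into this neighborhood of the origin, where it corresponds to a line bundle with fewer than $s$ sections. By induction on $s$, the blowups therefore resolve $V\setminus\{0\}$, and hence the projective space of lines in $V$. The blowup of $V$ at the origin is a line bundle over this projective space, so they also resolve $V$. Thus the local model never has to be resolved by hand.

The local model is a weak form of the theorem of Budur and Doan, proved here in a different way. The sums that define it go back to Jacobi's solution of the rational interpolation problem \cite{Jacobi}; see \cite{UB} for a modern account. The principle that a locally conical stratification is resolved by blowing up its strata is due to MacPherson and Procesi \cite{MP}, and the passage from projective space to the affine cone is also used in \cite[\S2]{Lin}. We prove everything that we need from these sources. Beyond textbook facts about curves and blowups, the proof of Theorem \ref{thm:A} quotes only the Riemann singularity theorem, which supplies the coefficients $n+1-i$.

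\subsection*{Outline of the paper}

In \S\ref{sec:blowup} we prove two lemmas about iterated blowups. In \S\ref{sec:reduction} we state the local model (Proposition \ref{prop:model}) and deduce Theorem \ref{thm:A} from it. The model is constructed in \S\ref{sec:model}, which completes the proof in every genus. Corollary \ref{cor:B} and Proposition \ref{prop:C} are proved in \S\ref{sec:complements}.

\subsection*{Notation}
\begin{itemize}
\item We work over $\C$, and points are closed points.
\item $P_k$ is the $k$-dimensional space of polynomials in $x$ of degree $<k$.
\item Finitely many closed subschemes of a variety $Y$ are \emph{transverse at} $z\in Y$ if $Y$ is smooth at $z$, and those that contain $z$ are cut out near $z$ by disjoint subsets of one system of local coordinates. In particular, they are smooth at $z$.
\end{itemize}

\section{The blowup construction}\label{sec:blowup}

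A \emph{weight} on a smooth variety $X$ is a Zariski upper semicontinuous function $\mu\colon X\to\mathbb{Z}_{\geq0}$ that vanishes on a dense open set. The example to keep in mind is $h^0$ on $J$.

Given a weight, we define morphisms $X_k\to X$ for $k\geq1$ by descending induction, in such a way that $X_k\to X$ is an isomorphism over the open set $\{\mu\leq k\}$. For $k\geq\max\mu$, put $X_k=X$. Once $X_k$ is defined, put
\begin{align*}
S_k&=\text{the closure of $\{\mu=k\}$ in $X_k$, with its reduced structure},\\
X_{k-1}&=\text{the blowup of $X_k$ along $S_k$}.
\end{align*}
For $j>k$, let $E_{j,k}\subseteq X_k$ be the scheme-theoretic preimage of $S_j$. It is an effective Cartier divisor, possibly empty. We write $S_k(X)$ and $E_{j,k}(X)$ when $X$ needs to be specified. Since $S_j$ lies over $\{\mu\geq j\}$ and contains the preimage of $\{\mu=j\}$, we have an equality of sets
\begin{equation}\label{eq:support}
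S_1\cup\bigcup_{j>1}E_{j,1}=\text{the preimage of $\{\mu\geq1\}$ in $X_1$}.
\end{equation}

\begin{definition}
We say that $X$ is \emph{resolved at} a point $p$ if, for every $k\geq1$, the subschemes $S_k,E_{k+1,k},E_{k+2,k},\dots$ are transverse at every point of $X_k$ over $p$.
\end{definition}

This holds trivially when $\mu(p)=0$.

\begin{lemma}\label{lem:smooth}
Let $\varphi\colon Y\to X$ be a smooth morphism, and give $Y$ the weight $\mu\circ\varphi$. Then $Y$ is resolved at $p$ if and only if $X$ is resolved at $\varphi(p)$.
\end{lemma}

\begin{proof}
We claim that $Y_k=Y\times_XX_k$, and that $S_k(Y)$ is the scheme-theoretic preimage of $S_k(X)$. The first assertion is clear for large $k$. If it holds for some $k$, then the projection $\varphi_k\colon Y_k\to X_k$ is smooth, hence open. Taking preimages under $\varphi_k$ therefore commutes with closure and preserves reducedness, which gives the second assertion for $k$. Blowups commute with flat base change, so the first assertion follows for $k-1$.

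Consequently $E_{j,k}(Y)$ is also the preimage of $E_{j,k}(X)$. Since $\varphi_k$ is smooth, subschemes of $X_k$ are transverse at $\varphi_k(z)$ if and only if their preimages are transverse at $z$. Finally, $\varphi_k$ identifies the fiber over $p$ with the fiber over $\varphi(p)$.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $\mu$ be a weight on a nonzero vector space $V$ such that
\[
\mu(\lambda v)=\mu(v)<\mu(0)\qquad\text{for all $v\neq0$ and $\lambda\in\C^{\ast}$}.
\]
If $V$ is resolved at every nonzero point, then it is resolved at $0$.
\end{lemma}

\begin{proof}
The weight descends to the projective space $Q=(V\setminus\{0\})/\C^{\ast}$, which is resolved at every point by Lemma \ref{lem:smooth}. Put $s=\mu(0)$. For $k\geq s$ there is nothing to check, because $V_k=V$, the $E_{j,k}$ are empty, and $S_k$ is empty or the origin.

For $k<s$, we claim that $V_k$ is the total space of the pullback of $\cO_Q(-1)$ to $Q_k$, and that $S_k(V)$ is the preimage of $S_k(Q)$. The first assertion holds for $V_{s-1}$, which is the blowup of the origin. Suppose that it holds for $V_k$. Then the subset $\{\mu=k\}$ of $V_k$ consists of the nonzero vectors over the subset $\{\mu=k\}$ of $Q_k$. Taking closures gives the second assertion, and flat base change then gives the first one for $V_{k-1}$.

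It follows that $E_{s,k}(V)$ is the zero section of the line bundle $V_k\to Q_k$, while $S_k(V)$ and the $E_{j,k}(V)$ with $k<j<s$ are pulled back from transverse subschemes of $Q_k$. Adding a fiber coordinate to local coordinates on $Q_k$, we see that all of them together are transverse.
\end{proof}

\section{Reduction of Theorem \ref{thm:A} to a local model}\label{sec:reduction}

For $s\geq1$, consider the vector space $V=P_{2s-1}^{\ast}$. An element $v\in V$ defines a bilinear form $(q,b)\mapsto v(qb)$ on $P_s$, whose matrix is the Hankel matrix $\bigl(v(x^{i+j})\bigr)_{0\leq i,j<s}$. Let $\corank v$ be the dimension of the kernel of this form. This is a weight on $V$, since the antidiagonal matrix of ones is an invertible Hankel matrix. It is invariant under scaling, and it takes its maximal value $s$ only at $v=0$.

\begin{prop}\label{prop:model}
For every $s\geq1$, there are a smooth variety $U$ and morphisms
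\[
J\xleftarrow{\ \alpha\ }U\xrightarrow{\ \beta\ }V=P_{2s-1}^{\ast}
\]
with the following properties.
\begin{itemize}
\item[(a)] $\alpha$ is smooth, and its image contains every $L$ with $h^0(L)=s$.
\item[(b)] $h^0(\alpha(D))=\corank\beta(D)$ for all $D\in U$.
\item[(c)] $\beta$ is smooth.
\end{itemize}
\end{prop}

The proposition is proved in \S\ref{sec:model}. We first show how it implies the theorem.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Give $J$ the weight $h^0$.

\smallskip
\textbf{Step 1}: $J$ is resolved at every point $L$. We use induction on $s=h^0(L)$, the case $s=0$ being trivial. For $s\geq1$, take $U$, $\alpha$, $\beta$ as in Proposition \ref{prop:model}. By (b), the weights on $J$ and $V$ pull back to the same weight on $U$. Two applications of Lemma \ref{lem:smooth} show that, for every $D\in U$,
\begin{equation}\label{eq:transfer}
\text{$J$ is resolved at $\alpha(D)$}
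\iff
\text{$V$ is resolved at $\beta(D)$}.
\end{equation}
Choose $D_0\in U$ with $\alpha(D_0)=L$. Then $\beta(D_0)$ has corank $s$, so $\beta(D_0)=0$.

Let $v\in V$ be nonzero. The set $\beta(U)$ is open and contains $0$, so $\lambda v=\beta(D)$ for some $\lambda\in\C^{\ast}$ and $D\in U$. Now $h^0(\alpha(D))=\corank v<s$. By induction and \eqref{eq:transfer}, $V$ is resolved at $\lambda v$. It is then resolved at $v$, because scaling is an automorphism that preserves the weight. By Lemma \ref{lem:cone}, $V$ is resolved at $0$, and by \eqref{eq:transfer}, $J$ is resolved at $L$.

\smallskip
\textbf{Step 2}: smoothness and normal crossings. We have $\{h^0=k\}=W^{k-1}\setminus W^k$, and the images in $J$ of the earlier centers $S_j$, $j>k$, have union $W^k$. So $S_k$ is the strict transform of $W^{k-1}$ in $J_k$. Hence $\bl_i(J)=J_{n+1-i}$, and the strict transform of $W^{n-i}$ in it is $S_{n+1-i}$. Both are smooth by Step 1.

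For $j>k\geq2$, the center $S_k$ is transverse to $E_{j,k}$, so the total transform $E_{j,k-1}$ of $E_{j,k}$ is also its strict transform. Thus
\[
Z_i=E_{n+1-i,1},\qquad \tilde\Theta=S_1 .
\]
By Step 1, the sum of these divisors has simple normal crossings, and by \eqref{eq:support} its support is $\pi_n^{-1}(\Theta)$. Since $\pi_n$ is an isomorphism over $J\setminus W^1$, it is a log resolution.

\smallskip
\textbf{Step 3}: the coefficients. Let $2\leq j\leq n+1$. The open set $\{h^0\leq j\}$ meets every component of $S_j$, and over it $J_{j-1}\to J$ is the blowup along the smooth locus $\{h^0=j\}$. The Riemann singularity theorem \cite[Chapter VI, \S1]{ACGH} says that $\operatorname{mult}_L\Theta=h^0(L)$ for all $L\in\Theta$. So the exceptional divisor $E_{j,j-1}$ has coefficient $j$ in the pullback of $\Theta$, and the same is true of its strict transform $Z_{n+1-j}$.
\end{proof}

\begin{remark}\label{rem:scheme}
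Suppose that $W^{s-1}$ is given its determinantal scheme structure. Its strict transform in $J_s$ is the schematic closure of $W^{s-1}\setminus W^s$, so it equals $S_s$ once we know that this open subscheme is smooth. By Proposition \ref{prop:model}, the subscheme has pure codimension $2s-1$ in $J$. Its tangent space at $L$ is the annihilator of the image of
\[
H^0(L)\otimes H^0(\omega_C\otimes L^{-1})\to H^0(\omega_C)
\]
\cite[Chapter IV, Proposition 4.2]{ACGH}. At a fixed point of $C$, the sections in each factor have $s$ distinct vanishing orders, so their products have at least $2s-1$. The tangent space thus has codimension at least $2s-1$, and smoothness follows. Hence Theorem \ref{thm:A} holds for either scheme structure.
\end{remark}

\section{The proof of Proposition \ref{prop:model}}\label{sec:model}

We use the following classical fact twice. Here $\Res$ denotes the sum of the residues at the zeros of the denominator.

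\begin{lemma}\label{lem:interpolation}
Let $w$ be a polynomial of degree $d$, let $\phi$ be holomorphic near the zeros of $w$, and let $0\leq k\leq d$. Then
\[
\Res\frac{q\phi\,dx}{w}=0\quad\text{for all $q\in P_k$}
\]
if and only if $(\phi-a)/w$ is holomorphic for some $a\in P_{d-k}$. Such an $a$ is unique.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, there is a unique $a\in P_d$ such that $(\phi-a)/w$ is holomorphic. Replacing $\phi$ by $a$ does not change the residues. By the residue theorem, $\Res(x^ja\,dx/w)$ is the coefficient of $x^{-j-1}$ in the expansion of $a/w$ at infinity. If $a\neq0$, the leading exponent of this expansion is $\deg a-d\leq-1$. So the coefficients with $0\leq j<k$ all vanish exactly when $a\in P_{d-k}$.
\end{proof}

Choose the coordinate $x$ on $\bP^1$ so that $h$ is branched at infinity. Then $C$ has an equation $y^2=f(x)$, with $f$ squarefree of degree $2g+1$. At the point $\infty\in C$, the functions $x$ and $y$ have poles of order $2$ and $2g+1$. With $A=h^{\ast}\cO_{\bP^1}(1)=\cO_C(2\infty)$, we have $\omega_C\cong A^{g-1}$ and
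\begin{equation}\label{eq:sections}
H^0(A^m)=\{\,a-by : a\in P_{m+1},\ b\in P_{m-g}\,\}\qquad(m\geq g),
\end{equation}
where $a$ and $b$ are determined by the section.

Put $N=g+2s+1$. We use the same letter $D$ for a point $(p_1,\dots,p_N)\in C^N$ and for the divisor $p_1+\dots+p_N$. Let $U\subseteq C^N$ be the open set on which
\begin{itemize}
\item no $p_i$ is a ramification point of $h$, so that $p_i=(x_i,y_i)$ with $y_i\neq0$;
\item the numbers $x_1,\dots,x_N$ are distinct;
\item $H^1(\cO_C(D))=0$.
\end{itemize}
For $D\in U$, set $u(x)=\prod_i(x-x_i)$. Define morphisms $\alpha\colon U\to J$ and $\beta\colon U\to V$ by
\[
\alpha(D)=\cO_C(D)\otimes A^{-s-1},
\qquad
\beta(D)(q)=\sum_{i=1}^N\frac{q(x_i)\,y_i}{u'(x_i)}\quad(q\in P_{2s-1}).
\]
Given $D\in U$, choose small disjoint discs around the $x_i$, and on the $i$-th disc take the branch of $\sqrt{f}$ that passes through $p_i$. This defines a holomorphic function $y(x)$ on the union of the discs. Near $D$, the $x_i$ are local analytic coordinates on $U$, and
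\begin{equation}\label{eq:residue}
\beta(D)(q)=\Res\frac{qy\,dx}{u}.
\end{equation}

\begin{proof}[Proof of \textup{(a)}]
Up to translation, $\alpha$ is the Abel-Jacobi map. Its codifferential at $D$ is the evaluation map $H^0(\omega_C)\to\bigoplus_i\omega_C|_{p_i}$. The kernel $H^0(\omega_C(-D))$ is dual to $H^1(\cO_C(D))=0$, so $\alpha$ is smooth.

Now let $h^0(L)=s$, and put $M=L\otimes A^{s+1}$. We have to find a member of $|M|$ that lies in $U$. By Riemann-Roch, $h^0(\omega_C\otimes L^{-1})=s$. So no nonzero section of $\omega_C\otimes L^{-1}$ vanishes at $s$ general points, and a fortiori none vanishes on $s$ general fibers of $h$. By Serre duality, $H^1(L\otimes A^s)=0$. In other words, $H^1(M(-F))=0$ for every fiber $F$ of $h$.

It follows that $H^1(M)=0$, and that $H^0(M)\to H^0(M|_F)$ is surjective for every $F$. Thus $|M|$ has no base points, and the members that contain a given $F$ form a subspace of codimension two. The fibers form a one-parameter family, so a general member contains no fiber. By Bertini's theorem it is also reduced, and it avoids the ramification points. Any ordering of its points is an element of $U$ over $L$.
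\end{proof}

\begin{proof}[Proof of \textup{(b)}]
By Riemann-Roch,
\[
h^0(\alpha(D))=h^0\bigl(\omega_C\otimes\alpha(D)^{-1}\bigr)=h^0\bigl(A^{g+s}(-D)\bigr).
\]
By \eqref{eq:sections}, this is the dimension of the space of pairs $(a,b)\in P_{N-s}\times P_s$ such that $a-by$ vanishes on $D$, that is, such that $(by-a)/u$ is holomorphic on the discs. Apply Lemma \ref{lem:interpolation} with $w=u$, $\phi=by$ and $k=s$. In view of \eqref{eq:residue}, a polynomial $b\in P_s$ belongs to such a pair if and only if $\beta(D)(qb)=0$ for all $q\in P_s$, and then $a$ is unique. So the dimension is $\corank\beta(D)$.
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
Suppose that $b\in P_{2s-1}=V^{\ast}$ annihilates the image of $d\beta$ at $D$. We must show that $b=0$. Write \eqref{eq:residue} as an integral over fixed circles in the discs, and differentiate under the integral sign. This gives
\[
0=\frac{\partial}{\partial x_j}\,\beta(D)(b)=\Res\frac{u_j\,by\,dx}{u^2},
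\qquad u_j=\frac{u}{x-x_j},\quad 1\leq j\leq N .
\]
The $x_j$ are distinct, so the $u_j$ form a basis of $P_N$. By Lemma \ref{lem:interpolation} with $w=u^2$, $\phi=by$ and $k=N$, there is an $a\in P_N$ such that $a-by$ vanishes on $2D$. Since $N-1-g=2s$, formula \eqref{eq:sections} shows that $a-by$ is a section of $A^{N-1}$. This line bundle has degree $2N-2$, whereas $2D$ has degree $2N$. Hence $a-by=0$, and so $b=0$.
\end{proof}

This completes the proof of Proposition \ref{prop:model}, and with it the proof of Theorem \ref{thm:A}.

\section{The proofs of Corollary \ref{cor:B} and Proposition \ref{prop:C}}\label{sec:complements}

Fix $L\in J$ with $h^0(L)=s\geq1$. As in Step 1 above, choose $D_0\in U$ with $\alpha(D_0)=L$ and $\beta(D_0)=0$.

\begin{proof}[Proof of Corollary \ref{cor:B}]
Here $s=r+1$. The proof of Lemma \ref{lem:smooth} identifies the fiber of $J_1$ over $L$ with the fiber of $V_1$ over $0$, compatibly with $S_1$ and the $E_{j,1}$. By the proof of Lemma \ref{lem:cone}, the latter fiber is the zero section $E_{s,1}(V)\cong Q_1$, where $Q=\bP^{2r}$. The remaining divisors meet it in $S_1(Q)$ and the $E_{j,1}(Q)$. By \eqref{eq:support}, removing them leaves the open set of $Q$ where the corank is zero. Its complement is defined by the Hankel determinant of size $r+1$, which is the reduced equation of the variety of secant $(r-1)$-planes of a rational normal curve in $\bP^{2r}$ \cite[Proposition 4.3 and the discussion after it]{Eisenbud}.
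\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:C}]
By Step 1, both $J$ and $V$ are resolved at every point. The level sets of their weights are therefore smooth, being open in the ambient space or in some $S_k$. Whitney's conditions are local, and they are unaffected by changes of coordinates and by taking the product with a manifold. Since $\alpha$ and $\beta$ are submersions, the conditions hold at $L$ if they hold at $0\in V$ for the pairs $(\Sigma_k,\{0\})$, where $\Sigma_k=\{\corank=k\}$ and $k<s$. Condition (A) is empty for a point stratum. Condition (B) holds because $\Sigma_k$ is invariant under scaling, so that the line joining $0$ to any $v\in\Sigma_k$ is tangent to $\Sigma_k$ at $v$.
\end{proof}

\end{document}
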